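# Higgs + n gluons: analytic one-loop results with one negative helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop QCD amplitude for a Higgs boson and $n$ gluons with helicities $(-,+,\dots,+)$, for every $n\ge3$, in the limit of a large top quark mass. For $n=4$ this is the parity conjugate of the NMHV amplitude, the last four-gluon amplitude obtained for Higgs plus two jet production. To our knowledge no analytic result was available for $n\ge5$. The amplitude is split into an $\mathcal N=4$ part, fixed by four-dimensional cuts, and two matter loops, which are integrated directly around a self-dual background. The result includes all quark-loop and rational terms. It needs no loop-level recursion and no further tensor reduction.

## 1. Introduction

Gluon fusion with associated jets is both a Higgs signal and a background to vector-boson fusion. When the top quark is heavy compared with the other scales, it is described by [1]

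$$\mathcal L^{\rm int}_H=\tfrac C2\,H\,{\rm tr}\,G_{\mu\nu}G^{\mu\nu},\qquad C=\frac{\alpha_S}{6\pi v}+\mathcal O(\alpha_S^2).$$

One usually writes $H=\phi+\phi^\dagger$, where the two fields couple to the two chiral halves of the field strength [2]. The report [3] summarises how this splitting led to analytic one-loop amplitudes for a Higgs boson and four partons, the final steps being Refs. [4,5].

The four-parton amplitudes have since been obtained with the full top mass dependence [6], and at two loops in leading colour [7]. Progress in the multiplicity has been slower. The one-loop corrections to Higgs plus three jets are evaluated numerically [8], and Table 1 lists the analytic results for $n$ gluons. Only the first row was complete for all $n$.

| $H$ amplitude | $\phi$ amplitude | $\phi^\dagger$ amplitude |
|---|---|---|
| no negative helicity | all $n$ [9] | all $n$ [10] |
| one negative helicity | all $n$ [9] | $n=3$ [11], $n=4$ [4], **all $n$: this paper** |
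| two negative helicities | all $n$ [12] | $n\le4$ [11,12] |

*Table 1: Analytic one-loop amplitudes for a Higgs boson and $n$ gluons.*

Here we complete the second row. The result is Eq. (2), with its three parts given in Eqs. (5), (12) and (13). We compute the $H$ amplitude directly. Subtracting the $\phi$ amplitude of Ref. [9] gives the $\phi^\dagger$ amplitude, and hence also the pseudoscalar one.

The $\mathcal N=4$ part builds on known work on NMHV form factors [13–15]. For the matter loops we follow the idea of Mahlon, who closed like-helicity currents with two off-shell legs into finite loop amplitudes [16]. The main new step is to carry out this integration with two further off-shell gluons on the loop, where logarithms and dilogarithms appear.

## 2. Method

All momenta are outgoing, $q=\sum_ik_i=-p_H$ and $s_{ij}=\langle ij\rangle[ji]$. An *arc* $w=(i,\dots,j)$ is a string of cyclically consecutive gluons, with total momentum $K_w$. We write

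$$\Pi(\lambda,w,\lambda')=\frac1{\langle\lambda\, i\rangle\langle i\;i{+}1\rangle\cdots\langle j\,\lambda'\rangle},\qquad \Pi(\lambda,\emptyset,\lambda')=\frac1{\langle\lambda\lambda'\rangle}.$$

The all-plus tree is normalised to $q^4/(\langle12\rangle\cdots\langle n1\rangle)$. One-loop amplitudes are unrenormalised and use the four-dimensional helicity scheme, with $D=4-2\epsilon$ and the usual factor $c_\Gamma$ removed. Formulae are written for negative invariants and are continued by $s\to s+i0$.

It is enough to find the coefficient $A_{n;1}$ of $N_c\,{\rm tr}(T^{a_1}\cdots T^{a_n})$. The double-trace coefficients are permutation sums of its $N_f=0$ part [9,17].

We use the background field method, with

$$S=-\tfrac14\int(1+h)\,{\rm tr}\,F_{\mu\nu}F^{\mu\nu},\qquad F_{\mu\nu}=[\mathcal D_\mu,\mathcal D_\nu],\qquad \mathcal D=p+\mathcal A,\qquad h=4e^{ip_H\cdot x}.\tag{1}$$

Here $p$ is the momentum operator. Let $\mathcal A$ be the classical solution generated by the external plane waves. The one-loop amplitude is then the multilinear term of the one-loop effective action evaluated on $\mathcal A$. Bubbles on external legs are scaleless and are dropped.

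Let $A^{s}$ be the contribution of a complex scalar loop and $A^{ch}$ that of an $\mathcal N=1$ chiral multiplet. A quark flavour contributes $(A^{ch}-A^s)/N_c$. As in pure QCD [17], we write

$$A_{n;1}=A^{\mathcal N=4}-\Big(4-\frac{N_f}{N_c}\Big)A^{ch}+\Big(1-\frac{N_f}{N_c}\Big)A^{s}.\tag{2}$$

This defines $A^{\mathcal N=4}$ as the one-loop form factor of ${\rm tr}F^2$ in $\mathcal N=4$ Yang–Mills theory.

We first show that four-dimensional cuts determine $A^{\mathcal N=4}$. In Euclidean notation, fix the gauge of the fluctuation $\delta\mathcal A$ by adding $\big(D\cdot(1+h)\delta\mathcal A\big)^2/2(1+h)$, and rescale the fluctuations by $(1+h)^{-1/2}$. To first order in $h$, the gluon loop is $\frac12{\rm Tr}\log\Delta_1-{\rm Tr}\log\Delta_0$, with

$$\Delta_0=-D^2+\tfrac12\partial^2h,\qquad (\Delta_1)_{\mu\nu}=\Delta_0\,\delta_{\mu\nu}-\partial_\mu\partial_\nu h-2F_{\mu\nu}.$$

The explicit $h$ vertex carries no loop momentum, and there are three cases to consider.

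- With an $h$ vertex and no insertion of $F$, the coefficient of $\partial^2h$ is $\frac12(2-1)-\frac12=0$.
- With an $h$ vertex and one insertion of $F$, the Lorentz trace vanishes by symmetry.
- With no $h$ vertex, the terms combine with the matter loops into the $\mathcal N=4$ effective action, which has at least four insertions of $F$ [17].

Every surviving $m$-point loop integral therefore has rank at most $m-3$. It reduces to scalar boxes and triangles, with no bubbles and no rational remainder [17].

## 3. Higgs plus n gluon amplitudes: the $\mathcal N=4$ part

### 3.1 Result

Choose a gluon $r$ and divide the gluons $r+1,\dots,r-1$ into three consecutive arcs $W_1,W_2,W_3$. Assign the Higgs boson to one of the arcs, and let $Q_i$ be the resulting momenta, including $p_H$. An arc without the Higgs boson must be non-empty, and in the case of $W_2$ it must hold at least two gluons. Call the set of these configurations $\mathcal S_r$.

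Define $|\zeta\rangle=Q_2Q_3|r\rangle$ and $|\omega\rangle=Q_2Q_1|r\rangle$, and attach the spinors $\zeta,\,0,\,-\omega$ to $W_1,W_2,W_3$. Let $\theta_H$ be the spinor of the arc holding the Higgs boson. Let $\theta_1$ be that of the arc holding gluon 1, with $\theta_1=\zeta$ if $r=1$. Set

$$d=\frac{q^4\,\langle1,\theta_1-\theta_H\rangle^4}{Q_2^2}\;\Pi(r,W_1,\zeta)\,\Pi(\zeta,W_2,\omega)\,\Pi(\omega,W_3,r).\tag{3}$$

For any $r$, the tree amplitude is

$$A^{(0)}=\sum_{\mathcal S_r,\;H\notin W_3}d.\tag{4}$$

The $\mathcal N=4$ part of the one-loop amplitude is

$$\begin{aligned}A^{\mathcal N=4}={}&-\frac{A^{(0)}}{\epsilon^2}\sum_{i=1}^n\Big(\frac{\mu_R^2}{-s_{i,i+1}}\Big)^\epsilon\\&+\sum_{r=1}^n\sum_{\mathcal S_r}d\,\Big[\mathcal F(k_r,Q_1,Q_2,Q_3)+\sum_{j\in W_3}\mathcal F\big(k_r,\,Q_1+Q_2+K_{<j},\,k_j,\,Q_3-K_{\le j}\big)\Big]\\&+\sum_{Y,Z}I_3(K_Y^2,K_Z^2,q^2)\sum_{x=x_\pm}\frac{q^4(1-x)^3}{x}\,\langle\kappa1\rangle^4\,\Pi(\kappa,Y,\kappa)\,\Pi(\kappa,Z,\kappa).\end{aligned}\tag{5}$$

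In the second line $K_{<j}$ is the momentum of the gluons of $W_3$ that precede $j$. A term whose last argument is zero is omitted.

In the third line the gluons are divided into two arcs $Y\ni1$ and $Z$, each with at least two gluons. The numbers $x_\pm$ solve $(K_Y-xq)^2=0$, and $K_Y-xq=|\kappa\rangle[\tilde\kappa|$. The triangle is

$$I_3(s_1,s_2,s_3)=\int_0^1d^3z\,\frac{\delta(1-z_1-z_2-z_3)}{-z_1z_2s_1-z_2z_3s_2-z_3z_1s_3}.$$

The function $\mathcal F(k,Q_1,Q_2,Q_3)$ is the standard rescaled box [17,18], with all terms of the form $(-s)^{-\epsilon}/\epsilon^2$ removed. Put $s=(k+Q_1)^2$, $t=(k+Q_3)^2$, $m_i=Q_i^2$ and $l(z)={\rm Li}_2(1-z)$. Then $\mathcal F-\frac12\ln^2(s/t)$ is given by

$$\begin{array}{ll}
l(\frac{m_1}s)+l(\frac{m_1}t)+l(\frac{m_3}s)+l(\frac{m_3}t)-l(\frac{m_1m_3}{st}),&m_2=0,\\[3pt]
l(\frac{m_2}s)+l(\frac{m_2}t)+\frac{\pi^2}6,&m_1=m_3=0,\\[3pt]
l(\frac{m_2}t)+l(\frac{m_3}t)-\frac12\ln\frac{m_2}s\ln\frac{m_3}s,&\text{only }m_1=0,\\[3pt]
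l(\frac{m_1}s)+l(\frac{m_3}t)-l(\frac{m_1m_3}{st})-\frac12\ln\frac{m_1}t\ln\frac{m_2}t-\frac12\ln\frac{m_2}s\ln\frac{m_3}s,&\text{all }m_i\ne0.
\end{array}$$

The case where only $m_3=0$ follows from the third line by $s\leftrightarrow t$, $m_1\leftrightarrow m_3$.

### 3.2 Derivation

Let $k$ denote the Grassmann degree of a corner of a cut, divided by four. Gluon corners have $k\ge2$, except for the anti-MHV three-point vertex, which has $k=1$. Two such vertices cannot be adjacent. The Higgs corner has $k\ge0$ for $\phi^\dagger$ and $k\ge2$ for $\phi$.

The degrees of the corners add up to five for a box and four for a triangle, so only $\phi^\dagger$ contributes. Its trees are those of the anti-chiral $\mathcal N=4$ Lagrangian, since the Yukawa and quartic terms of that operator need at least three legs that are not gluons. Two types of quadruple cut [19] survive.

**One anti-MHV corner.** Call this corner $r$. The other corners are two MHV vertices and the all-plus Higgs vertex. For three MHV corners the cut is known [20]. Normalised as the coefficient of $\mathcal F$, it is

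$$\frac{\delta^8\big(\sum_i\lambda_i\eta_i\big)\,\delta^4\big(\sum_i\langle i\,\theta_i\rangle\eta_i\big)}{Q_2^2}\;\Pi(r,W_1,\zeta)\,\Pi(\zeta,W_2,\omega)\,\Pi(\omega,W_3,r).$$

The Higgs vertex is an MHV vertex with its $\delta^8$ replaced by $q^4$. The $\delta^8$ of any one corner can be traded for the overall $\delta^8$, and the remaining delta functions do not involve that corner's external $\eta_i$. The replacement therefore turns the overall $\delta^8$ into $q^4$ and $\theta_i$ into $\theta_i-\theta_H$. The $\eta_1^4$ component is Eq. (3). This gives the first box function in Eq. (5).

The NMHV tree form factor of the stress-tensor multiplet is the sum of these cuts over $\mathcal S_r$ with $H\notin W_3$. This is the BCFW solution of Refs. [13,14], written in Eq. (2.19) of Ref. [15] with the opposite orientation. The supercharges that lead to the anti-chiral Lagrangian act only on the operator vertex of each cut, which gives Eq. (4).

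**Two opposite anti-MHV corners.** Write the cyclic order as $(i,P,j,P')$, where $i$ and $j$ are these corners and the Higgs boson is in $P'$. The cut momenta have spinors $\lambda_i$ or $\lambda_j$. The delta functions of the corners $i$, $j$ and $P$ fix all the internal $\eta$'s. The cut is therefore the all-plus tree multiplied by the sum of the NMHV ratio functions of the corners $P$ and $P'$.

Expand the ratio function of $P$ in R-invariants based at $i$ [20]. Expand that of $P'$ by the supersymmetric form of Eq. (4), based at $j$. In both expansions the second cut leg lies in $W_3$.

Since $\zeta+\omega=-Q_2^2|r\rangle$, each term depends on the cut legs only through $\lambda_i$, $\lambda_j$ and their total supermomentum. It therefore equals a coefficient $d$ of the full process, and the cut is

$$\sum_{\mathcal S_i:\;H\in W_3,\;j\in W_3}d\;+\sum_{\mathcal S_j:\;H\notin W_3,\;i\in W_3}d .$$

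Collecting the coefficient of each $d$ gives the sum over $j$ in Eq. (5).

**Three-mass triangles.** The corners have $k=0,2,2$. Suppose the Higgs boson is alone at its corner, and let the cut momenta be $\ell_1$, $\ell_2=\ell_1-K_Y$ and $\ell_3=\ell_1-q$. The triple cut is

$$-q^4\,\frac{\langle\ell_1\,1\rangle^4\langle\ell_2\ell_3\rangle^3}{\langle\ell_1\ell_3\rangle^2\langle\ell_1\ell_2\rangle}\;\Pi(\ell_1,Y,\ell_2)\,\Pi(\ell_2,Z,\ell_3).$$

The sign is such that its poles reproduce the box coefficients (3).

The coefficient of the scalar triangle, which is $-I_3$, is the average of this expression over the two points at infinity of the cut [21]. There all three spinors align with $\kappa$, and

$$\langle\ell_1\ell_2\rangle:\langle\ell_2\ell_3\rangle:\langle\ell_1\ell_3\rangle\;\to\;x:(1-x):1.$$

The two positions of the Higgs boson contribute equally, which gives the last line of Eq. (5). If the Higgs corner also contains gluons, the cut falls by one more power and the coefficient vanishes.

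**Remaining terms.** What is left is a combination of terms $(-s)^{-\epsilon}/\epsilon^2$. Logarithms of distinct invariants are independent, so the universal infrared poles of the form factor [15] fix this combination. It is the first line of Eq. (5).

## 4. Higgs plus n gluon amplitudes: the matter loops

### 4.1 Tree currents

Take $\xi=\lambda_1$ and the polarisation vectors

$$\varepsilon_j=\frac{|\xi\rangle[j|}{\langle j\xi\rangle}\quad(j\ge2),\qquad\varepsilon_1=\frac{|\xi\rangle[\eta|}{[\eta1]},$$

with $\eta$ an arbitrary reference spinor. Define

$$\{K,L\}=\langle\xi|KL|\xi\rangle=-\{L,K\},\qquad \hat K=|\xi\rangle\langle\xi|K,\qquad\text{so that}\quad 2\hat K\cdot L=\{K,L\}.$$

All vectors of the form $|\xi\rangle[\,\cdot\,|$ are mutually orthogonal.

A field $f$ is specified by the coefficients $f(w)$ of $T^{a_i}\cdots T^{a_j}e^{iK_w\cdot x}$, and products are $(fg)(w)=\sum_{w=w_1w_2}f(w_1)g(w_2)$. Split the classical solution as

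$$\mathcal A=\mathcal A_0+a+b+c.$$

Here $\mathcal A_0$ contains only positive-helicity gluons. The current $a$ also contains gluon 1, $b$ also contains the Higgs boson, and $c$ contains both. These are Berends–Giele currents, and the first is the known self-dual solution [22],

$$\mathcal A_0=\hat p\,\Phi,\qquad\Phi(w)=\Pi(\xi,w,\xi).\tag{6}$$

From now on $\mathcal D=p+\mathcal A_0$, $F$ is its field strength, and $G=(\mathcal D^2)^{-1}$. The other currents have closed forms in terms of $G$, which is given by Eq. (14) below. In this subsection it is taken in four dimensions, with the generators acting by commutators.

With $\mathcal T=T^{a_1}e^{ik_1\cdot x}$,

$$a=\varepsilon_1\mathcal T+\hat p\,\psi,\qquad\psi=2\,G\,[\varepsilon_1\cdot p\,\Phi,\mathcal T].\tag{7}$$

To see this, note that the anti-self-dual field strength of this ansatz is $(k_1\wedge\varepsilon_1)\mathcal T$ plus a multiple of $\mathcal D^2\psi-2[\varepsilon_1\cdot p\,\Phi,\mathcal T]$. The second term vanishes for the stated $\psi$. The first is covariantly conserved, because it is orthogonal to $k_1$ and to $\mathcal A_0$.

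The linearised field equation with a conserved source $j_\nu$ is solved by the product of $2\times2$ matrices $\mathcal DG^2\mathcal Dj$, whose leftmost index is dotted [23]. Expanding the field equation of Eq. (1), with $f=\mathcal D\wedge a$ and $f'=\mathcal D\wedge b$, gives

$$\begin{aligned}b&=\mathcal DG^2\mathcal D\,j^b,& j^b_\nu&=q^\mu hF_{\mu\nu},\\ c&=\mathcal DG^2\mathcal D\,j^c,& j^c_\nu&=q^\mu hf_{\mu\nu}-[b^\mu,f_{\mu\nu}]-[a^\mu,f'_{\mu\nu}]-\big[\mathcal D^\mu,[a_\mu,b_\nu]+[b_\mu,a_\nu]\big].\end{aligned}\tag{8}$$

The effective action is gauge invariant, so any other consistent gauge for $b$ and $c$ can be used instead.

### 4.2 Result

Divide the gluons cyclically into four arcs $(X,u,Y,v)$. The arc $X$ is non-empty, $Y$ contains gluon 1, and $u$ and $v$ may be empty. The case $Y=(1)$, $u=v=\emptyset$ is an external bubble and is excluded.

For $j\in u$, $j'\in v$ and $t,t'\in[0,1]$, put

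$$P_u=K_{>j}+tk_j,\qquad P_v=K_{<j'}+t'k_{j'},\qquad P=P_u+K_Y+P_v,\qquad s=P^2.$$

The partial sums $K_{>j}$ and $K_{<j'}$ are taken inside $u$ and $v$ respectively. Define

$$\langle\!\langle\,\cdot\,\rangle\!\rangle=\Big(\Phi(u)\sum_{j\in u}\int_0^1dt\Big)\Big(\Phi(v)\sum_{j'\in v}\int_0^1dt'\Big)(\,\cdot\,).$$

For an empty arc the corresponding bracket is omitted, and $P_u$ or $P_v$ is zero. With $a=a(Y)$ and $b=b(X)$, let

$$\begin{gathered}U=\{P,k_j\},\qquad V=\{P,k_{j'}\},\qquad\rho_u=\{b,k_j\},\qquad\rho_v=\{b,k_{j'}\},\\ \alpha=a\cdot P,\qquad\beta=b\cdot P,\qquad\gamma=a\cdot b,\qquad\alpha'=a\cdot(P_v-P_u),\\ \beta'=b\cdot(K_u-P_u-K_v+P_v)+(\mathcal A_0\cdot b+b\cdot\mathcal A_0)(X),\\ N=\alpha'\beta'+\tfrac13\alpha\beta,\qquad B=2-\ln(-s/\mu_R^2).\end{gathered}$$

The kernel $\mathcal K$ depends on which of $u$ and $v$ are empty:

$$\begin{aligned}\mathcal K_{uv}&=-\frac{UVN}{s^2}+\frac{\rho_uV(\alpha-3\alpha')+\rho_vU(\alpha+3\alpha')-2\gamma UV}{6s},\\ \mathcal K_{u\emptyset}&=\frac{UN}s+\frac{\gamma U}3\Big(B-\frac13\Big)+\frac{\rho_u}6\Big[3\alpha'B-\alpha\Big(B+\frac23\Big)\Big],\\ \mathcal K_{\emptyset v}&=-\frac{VN}s-\frac{\gamma V}3\Big(B-\frac13\Big)+\frac{\rho_v}6\Big[3\alpha'B+\alpha\Big(B+\frac23\Big)\Big],\\ \mathcal K_{\emptyset\emptyset}&=-\frac{\gamma s}3\Big(B+\frac23\Big).\end{aligned}\tag{9}$$

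For an arc $w$ of positive-helicity gluons, we also need

$$e(w)=\Phi(w)\sum_{j\in w}\{K_{<j},k_j\},\tag{10}$$

$$J(w)=-\frac16\Big[\Phi(w)\sum_{j\in w}\{K_{<j},k_j\}\,(K_{<j}-k_j-3K_{>j})+(\mathcal A_0e)(w)+3(e\mathcal A_0)(w)\Big].\tag{11}$$

The two matter loops are then

$$A^{ch}=-\frac12\sum_{Y=(1)}\{K_X-q,\,b(X)\}\,\langle\!\langle\mathcal K'\rangle\!\rangle,\qquad\mathcal K'_{uv}=-\frac{UV}{s^2},\quad\mathcal K'_{u\emptyset}=\frac Us,\quad\mathcal K'_{\emptyset v}=-\frac Vs,\tag{12}$$

$$A^s=-\sum\langle\!\langle\mathcal K\rangle\!\rangle-\frac16\sum_{v=\emptyset\ne u}\gamma\,e(u)-\frac16\sum_{u=\emptyset\ne v}\gamma\,e(v)+\sum_{Z,w}c(Z)\cdot J(w).\tag{13}$$

The last sum runs over divisions into two arcs, with $1\in Z$ and at least two gluons in $w$. All other sums run over $(X,u,Y,v)$.

### 4.3 The scalar propagator

Write the loop momentum as $\ell^2=\bar\ell^2-\mu^2$, with $\bar\ell$ four-dimensional. In an arc $w$, let $\ell_j=\ell+K_{>j}$ be the momentum to the right of gluon $j$, and let $\ell_{\rm out}=\ell+K_w$. Set $\tilde G(\emptyset)=1/\ell^2$ and

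$$\tilde G(w)=\Phi(w)\sum_{j\in w}\frac{\{\ell_j,k_j\}}{\ell_{j-1}^2\ell_j^2},\qquad E(w)=\Phi(w)\sum_{j\in w}\frac{\{K_{<j},k_j\}}{\ell_{j-1}^2\ell_j^2}.\tag{14}$$

Four-dimensional currents of this kind are due to Ref. [16]. We need the $D$-dimensional statement

$$\mathcal D^2\tilde G=1+\mu^2E,\qquad\text{that is,}\qquad G=\tilde G-\mu^2GE.\tag{15}$$

To prove it, use $\mathcal D^2=p^2+2\mathcal A_0\cdot p$. Splitting $w$ after gluon $m$ gives $\Phi(w_1)\Phi(w_2)=\Phi(w)z_{m,m+1}$. Here $z_{ij}=\langle ij\rangle/(\langle i\xi\rangle\langle\xi j\rangle)$ obeys $z_{ij}+z_{jk}=z_{ik}$.

In $(\mathcal D^2\tilde G)(w)$, the $j$-th term of $\tilde G(w)$ is therefore multiplied by

$$\ell_{\rm out}^2+\sum_{i<j}z_{ij}\{k_i,\ell_{\rm out}\}=\ell_{j-1}^2+\frac{\langle j|\ell_jK_{<j}|\xi\rangle}{\langle j\xi\rangle}.$$

The Schouten identity gives

$$\frac{\langle j|\ell_jK|\xi\rangle}{\langle j\xi\rangle}\,\{\ell_j,k_j\}=(\ell_{j-1}^2-\ell_j^2)\{\ell_j,K\}+(\ell_j^2+\mu^2)\{K,k_j\}.$$

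The $j$-th term thus becomes $\Phi(w)$ times

$$\frac{\{\ell_j,K_{\le j}\}}{\ell_j^2}-\frac{\{\ell_{j-1},K_{<j}\}}{\ell_{j-1}^2}+\frac{\mu^2\{K_{<j},k_j\}}{\ell_{j-1}^2\ell_j^2}.$$

The first two pieces telescope to $\{\ell,K_w\}/\ell^2$. This cancels against $2\mathcal A_0(w)\cdot\ell\;\tilde G(\emptyset)$, which proves Eq. (15).

Since $k_j^2=0$, one Feynman parameter turns $\tilde G$ into an integral along a null polygon:

$$\tilde G(w)=\Phi(w)\sum_{j\in w}\int_0^1dt\,\frac{\{L,k_j\}}{(L^2)^2},\qquad L=\ell_j+tk_j.\tag{16}$$

Each dressed line of the loop is now a single squared propagator, however many gluons it emits.

### 4.4 The loop integration

The scalar loop is ${\rm Tr}\log(\mathcal D+a+b+c)^2$, with measure $d^D\ell/(i\pi^{D/2})$. In this normalisation its ultraviolet pole is $1/(3\epsilon)$ times the Yang–Mills action. Writing $\mathcal V_a=\mathcal D\cdot a+a\cdot\mathcal D$, and similarly for $b$ and $c$, the required terms are

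$$A^s=-{\rm Tr}[\mathcal V_bG\mathcal V_aG]+{\rm Tr}[(a\cdot b+b\cdot a)G]+{\rm Tr}[\mathcal V_cG].\tag{17}$$

**Terms with $\tilde G$ only.** These are scaleless in the last two traces. In the first trace, insert Eq. (16), with momentum $L$ on the line $u$ and $M=L-P$ on the line $v$. The two vertices are $b\cdot(L+M)+\beta'$ and $a\cdot(L+M)+\alpha'$.

Combine the two denominators with a Feynman parameter $z$, so that $L=\ell+(1-z)P$, $M=\ell-zP$, and the denominator is $\ell^2+z(1-z)s$. The numerator is

$$\big[2b\cdot\ell+(1-2z)\beta+\beta'\big]\big[2a\cdot\ell+(1-2z)\alpha+\alpha'\big]\big[\{\ell,k_j\}+(1-z)U\big]\big[\{\ell,k_{j'}\}-zV\big].$$

The third or fourth factor is absent when $u$ or $v$ is empty.

In the last three factors, $\ell$ is contracted with mutually orthogonal vectors. At most one contraction $\ell^\mu\ell^\nu\to g^{\mu\nu}$ therefore survives, and it involves $b$. It yields $4\gamma$, $2\rho_u$ or $2\rho_v$. The $z$ integrals are beta functions, apart from

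$$\int_0^1dz\,z\ln[z(1-z)]=-1,\qquad\int_0^1dz\,z(1-z)\ln[z(1-z)]=-\tfrac5{18}.$$

The outcome is Eq. (9) with $B+1/\epsilon$ in place of $B$. For $\mathcal K_{\emptyset\emptyset}$ we also used $a(Y)\cdot K_Y=0$.

The poles cancel in the sum, and so does the dependence on $\mu_R$. Indeed, the pole inserts the Yang–Mills action into a tree diagram, and so counts Yang–Mills vertices minus internal propagators. This number is zero when one further vertex is the Higgs vertex.

**Terms with $\mu^2$.** These are $\epsilon$ times infrared-finite integrals in higher dimensions, so only ultraviolet-divergent pieces survive. With $D_i=(\ell+q_i)^2$,

$$\int\frac{\mu^2}{D_1D_2D_3}=\frac12,\qquad\int\frac{\mu^2\ell^\nu}{D_1D_2D_3}=-\frac16\sum_iq_i^\nu,\qquad\int\frac{\mu^2\ell^\nu\ell^\sigma}{D_1D_2D_3D_4}=\frac{g^{\nu\sigma}}{12}.$$

At large $\ell$, for non-empty $w$, we have $E(w)\to e(w)/\ell^4$ and $\tilde G(w)\to2\mathcal A_0(w)\cdot\ell/\ell^4$.

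In the first trace of Eq. (17), a divergence requires $-\mu^2E/\ell^2$ on one line and no gluons on the other. This gives $\gamma e/3$. The second trace gives $-\gamma e/2$. Together they make the two middle sums of Eq. (13).

The third trace has three divergent pieces.

- The vertex $c\cdot(2\ell+K_w)$ with $-\mu^2E(w)/\ell_{\rm out}^2$ gives the explicit sum in Eq. (11).
- The same vertex with $-\mu^2\tilde G(w_1)E(w_2)$, for non-empty $w_1$, gives $\frac13\,c\cdot\mathcal A_0e$.
- The vertex $\mathcal A_0\cdot c+c\cdot\mathcal A_0$ gives $-\frac12\,c\cdot(\mathcal A_0e+e\mathcal A_0)$.

Their sum is $c\cdot J$, which completes the derivation of Eq. (13).

**The chiral multiplet.** The two chiral blocks of the squared Dirac operator contain the same two factors in opposite order, so their determinants agree in perturbation theory. We may therefore use only the anti-self-dual block, and the effective action is

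$$-\tfrac12{\rm Tr}\log(1+G\Sigma),$$

where $\Sigma=\frac12\gamma^{\mu\nu}F_{\mu\nu}$ is built from the full field $\mathcal A$ and restricted to that block.

The matrix $\Sigma$ is traceless and vanishes on $\mathcal A_0$, so only $\frac12{\rm Tr}[\Sigma_bG\Sigma_aG]$ contributes. By Eq. (7), $\Sigma_a$ is non-zero only for $Y=(1)$. The spinor trace is

$${\rm tr}\,\Sigma_b\Sigma_a=-2f'_{\mu\nu}(k_1\wedge\varepsilon_1)^{\mu\nu}=-\{K_X-q,\,b(X)\}.$$

The loop integral is ultraviolet finite, so $G$ can be replaced by $\tilde G$. It is then the coefficient of $\alpha'\beta'$ in Eq. (9), which gives Eq. (12).

### 4.5 The parameter integrals

The single integrals in Eqs. (12) and (13) are polynomials multiplied by $1$, $1/s$ or $\ln(-s)$, with $s$ linear in the parameter. They are elementary.

In the double integrals $s$ is bilinear. Constant shifts $t\to\bar t$ and $t'\to\bar t'$ bring it to the form $s=s_{jj'}\bar t\,\bar t'+\delta$. Eliminating the product $\bar t\,\bar t'$ from the numerator leaves polynomials and the integrals of $\bar t^{\,k}/s$ and $\bar t'^{\,k}/s$. For $k\ge1$,

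$$\int_0^1\!\!\int_0^1dt\,dt'\,\frac{\bar t^{\,k}}s=\frac1{s_{jj'}}\int_0^1dt\;\bar t^{\,k-1}\ln\frac{s(t,1)}{s(t,0)},$$

which is again elementary. For $k=0$ the integral is the two-mass-easy box function [24],

$$\int_0^1\!\!\int_0^1\frac{dt\,dt'}s=-\frac1{s_{jj'}}\,\mathcal F(k_j,P_0,k_{j'},-P_0-k_j-k_{j'}),\qquad P_0=P|_{t=t'=0}.$$

Integrals with $1/s^2$ follow by applying $-\partial/\partial\delta$. When $P_0=k_1$, the numerators vanish at the corner where $s=0$, and the limit $P_0^2\to0$ is smooth. The matter loops thus contain only $\mathcal F$, logarithms and rational terms.

## 5. Higgs plus three and four gluon amplitudes

We now compare with the known cases. All evaluations in this section were done by hand. The lowest Higgs current is

$$b(j)=\frac{4\,[(q\cdot k_j)\,\varepsilon_j-(q\cdot\varepsilon_j)\,k_j]}{(k_j-q)^2},$$

and $c(1)$ has the same form.

**Three gluons.** Equation (5) gives three one-mass boxes, each with coefficient $A^{(0)}=-[23]^3/([12][31])$. Since $U=V=0$, we have $A^{ch}=0$.

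In $A^s$, the terms with $Y=(1,2)$ and with $Y=(1)$, $v=(2)$ are

$$\mp\tfrac23\,(\varepsilon_1\cdot k_2)\,(\varepsilon_2\cdot b)\,\big(B(s_{12})+\tfrac23\big).$$

They cancel, as do their mirror images. With $J(2,3)=-[23](k_2-k_3)/(6\langle23\rangle)$, what remains is

$$A^s=c(1)\cdot J(2,3)=\frac{s_{12}s_{13}}{3s_{23}^2}\,A^{(0)},$$

in agreement with Ref. [11].

**Four gluons.** We compare with Ref. [4] after exchanging $\langle ij\rangle\leftrightarrow[ji]$. As found there, the tree has three terms and the two-mass-easy boxes are absent. For each position of the Higgs boson, the coefficient of $I_3$ reduces to Eq. (3.22) of that paper.

Let $L(s,t)=\ln(s/t)/(s-t)$, and let $\mathcal F_{412}$ be the one-mass function with massless legs $4,1,2$. Equation (12) becomes

$$\begin{aligned}A^{ch}={}&\frac{\langle1|q|3]^2}{s_{124}\langle24\rangle^2}\Big[\mathcal F_{412}+s_{24}L(s_{124},s_{12})+s_{24}L(s_{124},s_{14})\Big]\\&+\frac{[23]\langle1|q|4]^2}{\langle23\rangle s_{123}}L(s_{123},s_{12})+\frac{[34]\langle1|q|2]^2}{\langle34\rangle s_{134}}L(s_{134},s_{14}).\end{aligned}$$

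Its logarithms are those of Eq. (3.27) of Ref. [4].

For the scalar loop we use exact arithmetic, with $\eta=\tilde\lambda_4$, at the point

$$\langle12\rangle=\langle13\rangle=\langle14\rangle=\langle23\rangle=\langle34\rangle=1,\qquad\langle24\rangle=2,$$

$$[14]=[24]=[34]=1,\qquad[12]=[23]=2,\qquad[13]=4.$$

The contributions to Eq. (13) are listed in Table 2.

| Term | Value |
|---|---|
| $X=(2)$ | $\frac{13}{250}\ln\frac{s_{134}}{s_{14}}+\frac{17}{300}$ |
| $X=(3)$ | $\frac65\mathcal F_{412}+\frac{496}{405}\ln\frac{s_{124}}{s_{12}}+\frac{63}{80}\ln\frac{s_{124}}{s_{14}}-\frac{203}{540}$ |
| $X=(4)$ | $\frac7{162}\ln\frac{s_{123}}{s_{12}}+\frac7{108}$ |
| $X=(2,3)$ and $X=(3,4)$ | $0$ |
| $\sum c\cdot J$ | $\frac{14}{15}+\frac9{20}+\frac7{20}$ |

*Table 2: Contributions to $A^s$ for $n=4$ at the point given in the text.*

The rational terms add up to $1331/900$. Equations (3.28), (3.29) and (4.3) of Ref. [4], whose rational part was obtained from Feynman diagrams, give the same number and the same four coefficients of logarithms. This comparison involves all four kernels in Eq. (9), as well as the terms with $e$ and $J$.

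## 6. Conclusion

Equations (2), (5), (12) and (13) give the complete one-loop amplitude for a Higgs boson and any number of gluons, one of which has negative helicity. Parity gives the amplitudes with one positive helicity. The four-gluon NMHV amplitude is thereby extended to all multiplicities, with its full dependence on colour and on the number of light flavours.

The rational terms come from a direct $D$-dimensional integration, so no assumption about complex factorisation of loop amplitudes is needed. The cases $n\ge5$ rest on the derivation above and have not been compared with a numerical program.

For $gg\to Hggg$, these results and those of Refs. [9,10] cover 12 of the 32 helicity configurations. The other 20, and the channels with external quarks, are not treated here.

## References

[1] F. Wilczek, Phys. Rev. Lett. 39 (1977) 1304.

[2] L. J. Dixon, E. W. N. Glover and V. V. Khoze, hep-th/0411092.

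[3] C. Williams, *Higgs + 2 jets: Compact Analytic Results*, proceedings of RADCOR 2009, IPPP/09/98.

[4] S. Badger, E. W. N. Glover, P. Mastrolia and C. Williams, arXiv:0909.4475.

[5] L. J. Dixon and Y. Sofianatos, arXiv:0906.0008; S. Badger, J. M. Campbell, R. K. Ellis and C. Williams, arXiv:0910.4481.

[6] L. Budge, J. M. Campbell, G. De Laurentis, R. K. Ellis and S. Seth, arXiv:2002.04018.

[7] G. De Laurentis, H. Ita, V. Kuschke, M. Ruf and V. Sotnikov, arXiv:2605.04009.

[8] G. Cullen et al., arXiv:1307.4737.

[9] C. F. Berger, V. Del Duca and L. J. Dixon, hep-ph/0608180.

[10] S. D. Badger and E. W. N. Glover, hep-ph/0607139.

[11] C. R. Schmidt, Phys. Lett. B 413 (1997) 391.

[12] S. D. Badger, E. W. N. Glover and K. Risager, arXiv:0704.3914; E. W. N. Glover, P. Mastrolia and C. Williams, arXiv:0804.4149.

[13] A. Brandhuber, Ö. Gürdoğan, R. Mooney, G. Travaglini and G. Yang, arXiv:1107.5067.

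[14] L. V. Bork, arXiv:1203.2596.

[15] L. Bianchi, A. Brandhuber, R. Panerai and G. Travaglini, arXiv:1812.10468.

[16] G. Mahlon, hep-ph/9312276; G. Mahlon, T.-M. Yan and C. Dunn, hep-ph/9210212.

[17] Z. Bern, L. J. Dixon, D. C. Dunbar and D. A. Kosower, hep-ph/9403226 and hep-ph/9409265.

[18] R. K. Ellis and G. Zanderighi, arXiv:0712.1851.

[19] R. Britto, F. Cachazo and B. Feng, hep-th/0412103.

[20] J. M. Drummond, J. Henn, G. P. Korchemsky and E. Sokatchev, arXiv:0808.0491.

[21] D. Forde, arXiv:0704.1835.

[22] F. A. Berends and W. T. Giele, Nucl. Phys. B 306 (1988) 759; W. A. Bardeen, Prog. Theor. Phys. Suppl. 123 (1996) 1; A. A. Rosly and K. G. Selivanov, hep-th/9611101.

[23] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D 17 (1978) 1583.

[24] G. Duplančić and B. Nižić, hep-ph/0006249.
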